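# Parovičenko median spaces: irredundant axioms and the exact spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the Kubiś–Kucharski–Turek characterization of κ-Parovičenko median spaces to an irredundant list of conditions on at most four halfspaces and on chains. The new characterization holds for every infinite κ. We then determine in ZFC, for all κ and λ, the number of homeomorphism types of such spaces of weight λ. It is always $0$, $1$ or $2^\lambda$.

## 1. Known results and new results

A *compact median space* is a nonempty closed subset of a cube $[0,1]^I$ that is closed under the coordinatewise median $m$. An *epimorphism* is a continuous median-preserving surjection. A set $U$ is *convex* if $m(x,y,z)\in U$ whenever $x,y\in U$. A *halfspace* is a convex set with convex complement. We write $H(P)$ for the family of clopen halfspaces of $P$, including $\emptyset$ and $P$.

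The space $P$ is *κ-Parovičenko* if for all epimorphisms $f:K\to L$ and $q:P\to L$ with $w(K)<\kappa$, there is an epimorphism $g:P\to K$ with $fg=q$. For $\kappa>\omega$ this forces $P$ to be zero-dimensional. For $\kappa=\omega$ it does not, since one can multiply $P$ by $[0,1]$. This point is overlooked in [KKT], so for $\kappa=\omega$ we include zero-dimensionality in the definition.

### Previously known

Kubiś, Kucharski and Turek [KKT] proved the following for regular κ.

**(K1)** (Main theorem, 4.4.) $P$ is κ-Parovičenko if and only if it is zero-dimensional and satisfies:

- **(M1)** If $A,B\subseteq H(P)$ have size $<\kappa$ and disjoint unions, then some $c\in H(P)$ contains $\bigcup A$ and misses $\bigcup B$.
- **(M2)** The intersection of fewer than κ pairwise intersecting nonempty clopen halfspaces contains a nonempty clopen halfspace.
- **(M3)** Every nonempty clopen halfspace contains two disjoint nonempty ones.

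**(K2)** Such a space of weight $\le\kappa^{<\kappa}$ exists. Up to isomorphism there is at most one of weight κ.

**(K3)** If $2^\tau>\tau^+$, there are two non-homeomorphic $\tau^+$-Parovičenko median spaces of weight $\le 2^\tau$.

I know of no later improvement of these statements, though I could not search the literature and all references are from memory. Through the duality in Section 2, Shelah's many-models theorems [S1, Ch. VIII] bear on the number of *isomorphism* types of weight $\lambda=\lambda^{<\kappa}$. I do not claim that special case as new. It does not settle the number of homeomorphism types, or the case $\lambda<\lambda^{<\kappa}$.

### New results

Let $R_\kappa$ consist of $2$ and the infinite regular cardinals below κ. A *2-family* is a family with one or two members. For infinite regular ρ, a *ρ-family* is a weakly increasing sequence of length ρ. Consider these axioms.

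- **(Tri)** For any three pairwise intersecting clopen halfspaces, not necessarily distinct, some nonempty clopen halfspace is properly contained in each of them.
- **(Ch$_\rho$)** The intersection of a decreasing ρ-sequence of nonempty clopen halfspaces contains a nonempty clopen halfspace.
- **(Sep$_{\rho,\tau}$)** The conclusion of (M1) holds for a ρ-family $A$ and a τ-family $B$ with disjoint unions.

We identify the equivalent axioms (Sep$_{\rho,\tau}$) and (Sep$_{\tau,\rho}$).

**Theorem A.** Let κ be any infinite cardinal.

1. A compact median space is κ-Parovičenko if and only if it is zero-dimensional and satisfies (Tri), (Ch$_\rho$) for infinite $\rho\in R_\kappa$, and (Sep$_{\rho,\tau}$) for $\rho,\tau\in R_\kappa$.
2. Each of these axioms fails in some zero-dimensional compact median space satisfying all the others. In (Tri), "three" cannot be replaced by "two".
3. If κ is singular, every κ-Parovičenko median space is $\kappa^+$-Parovičenko.

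Thus two finite axioms suffice for $\kappa=\omega$, and five axioms suffice for $\kappa=\omega_1$. Next put
$$W_\kappa=\{\lambda:\ \mu\le\lambda\le2^\mu\text{ for some infinite }\mu=\mu^{<\kappa}\}.$$

**Theorem B.** Let κ be regular. The number of κ-Parovičenko median spaces of weight λ, counted either up to homeomorphism or up to isomorphism, is
$$\begin{cases}0&\text{if }\lambda\notin W_\kappa,\\ 1&\text{if }\lambda=\kappa\in W_\kappa,\\ 2^\lambda&\text{if }\kappa<\lambda\in W_\kappa.\end{cases}$$
By Theorem A(3), the answer for singular κ is the answer for $\kappa^+$.

For $\kappa=\omega_1$ this has three notable consequences.

- If CH fails, there are $2^{\mathfrak c}$ homeomorphism types of weight $\mathfrak c$, where (K3) gives two.
- Every weight in $[\mathfrak c,2^{\mathfrak c}]$ occurs, whatever its cofinality. In contrast, the weight of an ordinary Parovičenko space satisfies $\lambda^\omega=\lambda$ [Ko].
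- No weight in $[\beth_\omega,\beth_{\omega+1})$ occurs.

The count uses a realization theorem. Give the set ${}^\kappa\mu$ of κ-sequences the topology whose basic open sets prescribe a proper initial segment.

**Theorem C.** Let κ be regular and $\kappa<\mu=\mu^{<\kappa}\le\lambda\le2^\mu$. Every nonempty closed $X\subseteq{}^\kappa\mu$ is homeomorphic to the set of points of character $\le\kappa$ in some κ-Parovičenko median space of weight λ.

**Credit for ideas.** The finite part of Theorem A parallels the Albert–Burris axiomatization of existentially closed posets [AB]. Distinguishing Parovičenko spaces by characters of points goes back to van Douwen and van Mill [DM]. Fact (G2) below is the Engelking–Karłowicz argument [EK], and the cardinal condition defining $W_\kappa$ occurs in Shelah's work on saturated extensions [S2]. Coding sets by Cantor–Bendixson ranks is classical. The proofs use only (K1), the uniqueness in (K2), the duality below, and textbook facts.

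## 2. Duality

A *poc set* is a poset $M$ with bounds $0\ne1$ and an order-reversing involution $*$ such that $a\le a^*$ only for $a=0$. Any family of subsets of a nonempty set that contains $\emptyset$ and is closed under complements is a poc set. Sub-poc sets carry the induced order.

Write $a\perp b$ if $a\le b^*$. Otherwise say that $a$ *meets* $b$. Elements with a common nonzero lower bound meet. A set is *linked* if any two of its members, equal or not, meet. Relations between sets, such as $A\perp B$, are meant elementwise. An element $c$ *separates $A$ from $B$* if $A\le c\perp B$. Put ${\downarrow}b=\{x:x\le b\}$.

A *point* of $M$ is a linked set containing one of $a,a^*$ for every $a$. Points are upward closed. Let $P(M)\subseteq2^M$ be the space of points, and let $\hat a=\{p:a\in p\}$.

**Duality** (Isbell, Werner, Roller; see [I], [R]). Every linked set extends to a point. The space $P(M)$ is a zero-dimensional compact median space, and $a\mapsto\hat a$ is an isomorphism of $M$ onto $H(P(M))$. Every zero-dimensional compact median space $P$ is isomorphic to $P(H(P))$.

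The sets $\hat a$ generate the clopen algebra, so $w(P(M))=|M|$ for infinite $M$. If $M\subseteq M'$, restriction is an epimorphism $P(M')\to P(M)$.

We read all the axioms in poc sets. *Small* means of size $<\kappa$. Call $M$ *κ-rich* if it satisfies (M1)–(M3). For regular κ, (K1) says that this holds exactly when $P(M)$ is κ-Parovičenko. In a κ-rich poc set, (M2) applied to $\{a,b^*\}$ gives
$$a\not\le b\ \Longrightarrow\ \text{there is }y\text{ with }0\ne y\le a\text{ and }y\perp b.\tag{1}$$

## 3. Proof of Theorem A

### Parts 1 and 3

First let κ be regular. Clearly (M1)–(M3) imply the new axioms. Assume conversely that $M$ satisfies the new axioms.

**Proof of (M1).** Suppose that in a nonempty poset every ρ-family, for $\rho\in R_\kappa$, has an upper bound. Then every small set has one, by induction on its size θ. The finite case is clear. For infinite θ, enumerate the set as $\{a_\alpha:\alpha<\theta\}$ and recursively choose an upper bound $u_\alpha$ of $\{a_\beta,u_\beta:\beta<\alpha\}$. Then bound a cofinal subsequence of $(u_\alpha)$ of length $\operatorname{cf}\theta$.

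Apply this to the poset $\{x:x\perp B\}$, where $B$ is a τ-family with $\tau\in R_\kappa$. It follows that every small $A\perp B$ can be separated from $B$.

Now fix a small $A$. Taking complements of separators, we see that every τ-family in $\{x:x\perp A\}$ has an upper bound in that poset. Hence so does every small subset. This is (M1).

**Proof of (M2).** We use the following observation.

(∗) Let $L$ be nonempty, small and linked, and let $K\subseteq L$. Suppose $K\cup\{l\}$ has a nonzero lower bound $x_l$ for each $l\in L$. Then $K$ has a lower bound $c$ such that $L\cup\{c\}$ is linked.

Indeed, let $c$ separate $\{x_l:l\in L\}$ from $K^*$. Then $x_l$ witnesses that $c$ meets $l$.

We show by induction on $\theta=|L|$ that every small linked $L$ has a nonzero lower bound. For $\theta\le3$, use (Tri). For finite $\theta>3$, (Tri) lets us apply (∗) to a two-element $K\subseteq L$. Then apply the induction hypothesis to $(L\setminus K)\cup\{c\}$.

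For infinite θ, write $L=\{l_\alpha:\alpha<\theta\}$. Recursively choose a lower bound $c_\alpha$ of $K_\alpha=\{l_\beta,c_\beta:\beta<\alpha\}$ such that $L\cup\{c_\beta:\beta\le\alpha\}$ is linked. This is possible by (∗), applied to $L\cup\{c_\beta:\beta<\alpha\}$, because each set $K_\alpha\cup\{l\}$ is linked and has size $<\theta$. The $c_\alpha$ are nonzero and decreasing. By (Ch$_{\operatorname{cf}\theta}$) they have a nonzero lower bound, which also bounds $L$.

**Proof of (M3).** Given $a\neq0$, (Tri) gives $b$ with $0<b<a$. Then $\{a,b^*\}$ is linked, so it has a nonzero lower bound.

This proves part 1 for regular κ. If κ is singular, a space is κ-Parovičenko exactly when it is θ-Parovičenko for all uncountable regular $\theta<\kappa$. So part 1 holds for κ as well. Part 3 follows because $R_\kappa=R_{\kappa^+}$.

### Part 2

A $\kappa^+$-saturated atomless Boolean algebra, viewed as a poc set, satisfies all the (Sep) and (Ch) axioms and the two-element version of (Tri). It fails (Tri): take $x\vee y$, $y\vee z$, $x\vee z$ with $x,y,z$ disjoint and nonzero.

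For the other axioms we adjoin solutions one at a time. Let $A\perp B$ be nonempty subsets of $M$ such that $A^*$ and $B^*$ are each linked. The sets $E=\{p:B^*\subseteq p\}$ and $F=\{p:A^*\subseteq p\}$ are nonempty and cover $P(M)$. Represent $M$ on $(E\times\{1\})\cup(F\times\{0\})$ by the preimages of the sets $\hat a$. Adjoin $c=E\times\{1\}$ and its complement. Since linked sets extend to points, for $x\in M$ we have
$$x\le c\iff\exists a\in A\ (x\le a),\qquad x\le c^*\iff\exists b\in B\ (x\le b).\tag{2}$$

This extension can solve any unsolved instance of an axiom:

- For an unsolved instance $(A,B)$ of (Sep), the set $A^*$ is linked. Otherwise $B=\{0\}$ and $1$ would be a solution. Likewise $B^*$ is linked.
- For an instance $L$ of (Tri) or (Ch), use $(A,B)=(\{0\},L^*)$. Then $0<c<l$ for all $l\in L$.

Omit one axiom. Perform $\kappa^+$ rounds of extensions, taking unions at limits. In each round, successively solve all instances of the other axioms that were present at its start. The result satisfies all the other axioms. It remains to start with an unsolved instance of the omitted axiom and check that no step solves it.

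Regularity gives the following fact.

(∗∗) Suppose each member of a ρ-family lies below a member of a $\rho'$-family $A$, where $\rho'\ne\rho$. Then one member of $A$ bounds the whole ρ-family. The same holds if ρ is infinite and $A$ is any finite set.

*Omitting (Sep$_{\rho,\tau}$).* Cover the set ρ by its singletons if $\rho=2$, and by its proper initial segments otherwise. Call this family $A_0$. Define $B_0$ similarly on a disjoint copy of τ. Start with the poc set on $\rho\sqcup\tau$ consisting of these sets, $\emptyset$, and their complements. No element separates $A_0$ from $B_0$.

Suppose that a step first produces a separator. Interchanging $A_0$ and $B_0$ if necessary, we may assume it is $c$. By (2), each member of $A_0$ lies below a member of $A$, and each member of $B_0$ lies below a member of $B$. If $A=\{0\}$, then $0$ was already a separator. Otherwise $(A,B)$ is an instance of a different (Sep) axiom. By (∗∗), some $a\in A$ bounds $A_0$ or some $b\in B$ bounds $B_0$. Then $a$ or $b^*$ was already a separator, a contradiction.

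*Omitting (Ch$_\rho$).* Start with the initial and final segments of ρ. The nonempty final segments $d_\alpha$ have no nonzero lower bound.

Consider a step solving a (Sep) instance. If $c$ became a lower bound of the $d_\alpha$, then every member of $A$ would be one. So $A=\{0\}$ and the instance was already solved. The case of $c^*$ is symmetric.

Consider a step using $(\{0\},L^*)$. If $c$ became a lower bound, then by (2) and (∗∗) some $l\in L$ was already one. If $c^*$ became one, then (2) would give $d_\alpha=1$ for all α. Both are impossible. ∎

## 4. The weight belongs to $W_\kappa$

From now on κ is regular. In this section $M$ is κ-rich.

**Lemma 1.** For every $\sigma<\kappa$, each $b\neq0$ has σ pairwise orthogonal nonzero elements below it. Consequently $|M|\ge2^{<\kappa}$.

*Proof.* Put $r_0=b$. Use (M3) to choose orthogonal nonzero $b_i,r_{i+1}\le r_i$, and use (M2) to continue at limits. The $b_i$ are as required. For each $S\subseteq\sigma$, separate $\{b_i:i\in S\}$ from the remaining $b_i$. This gives $2^\sigma$ distinct elements. ∎

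**Lemma 2.** If $b\ne0$ and $\theta=|{\downarrow}b|$, then $|M|\le2^{2^\theta}$.

*Proof.* Let $D$ be the set of $c$ such that both $c$ and $c^*$ meet $b$. If $c,d\in D$ and $c\not\le d$, then $\{c,d^*,b\}$ is linked. So some element of ${\downarrow}b$ is below $c$ but not below $d$. Hence $|D|\le2^\theta$.

Fix orthogonal nonzero $b_0,b_1\le b$. Suppose $a,a'\perp b$ and $a\not\le a'$. By (1), choose a nonzero $y\le a$ with $y\perp a'$. An element separating $\{a',b_0\}$ from $\{y,b_1\}$ belongs to $D$ and is above $a'$ but not above $a$. So at most $2^{|D|}$ elements are orthogonal to $b$.

Finally, every $c\notin D$ satisfies $c\perp b$ or $c^*\perp b$, and θ is infinite. ∎

**Proposition 3.** Let ν be a singular strong limit cardinal with $\sigma=\operatorname{cf}\nu<\kappa$. If $|M|\ge\nu$, then $|M|\ge2^\nu$.

*Proof.* Fix increasing infinite cardinals $\nu_i<\nu$, for $i<\sigma$, with supremum ν. Then $\prod_i\nu_i=\nu^\sigma=2^\nu$. By Lemma 2, $|{\downarrow}b|\ge\nu$ for every $b\ne0$.

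A *conflict family below $b$* is a set of pairs $(x,y)$ with $x,y\le b$ and $x\perp y$, such that for any two distinct pairs $(x,y)$ and $(x',y')$, either $x$ meets $y'$ or $x'$ meets $y$. No element separates two pairs of such a family.

**Case 1: below every $b\ne0$ there are conflict families of all sizes $<\nu$.**

Choose pairwise orthogonal nonzero $b_i$, for $i<\sigma$, and a conflict family $\Phi_i$ of size $\nu_i$ below each $b_i$. For $f\in\prod_i\Phi_i$, (M1) gives one element separating all the pairs $f(i)$. Different $f$ give different elements, so $|M|\ge2^\nu$.

**Case 2: for some $b\ne0$ and infinite $\rho<\nu$, there is no conflict family of size $\rho^+$ below $b$.**

A *flat* is an intersection of a nonempty family of sets ${\downarrow}c$ with $c\le b$. For $S\subseteq{\downarrow}b$, let $\operatorname{cl}S$ be the least flat containing $S$.

*Claim 1. There is no strictly increasing or strictly decreasing $\rho^+$-sequence of flats.*

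Suppose $(C_\alpha)$ is one. Write $C_\alpha^-\subsetneq C_\alpha^+$ for $C_\alpha$ and $C_{\alpha+1}$ in the appropriate order. Choose $x_\alpha\le b$ bounding $C_\alpha^-$ but not $C_\alpha^+$. Flats are downward closed, so (1) gives a nonzero $y_\alpha\in C_\alpha^+$ with $y_\alpha\perp x_\alpha$.

For $\alpha\ne\beta$, either $C_\alpha^+\subseteq C_\beta^-$ or $C_\beta^+\subseteq C_\alpha^-$. Hence $y_\alpha\le x_\beta$ or $y_\beta\le x_\alpha$. The pairs $(x_\alpha,y_\alpha)$ therefore form a conflict family, a contradiction.

*Claim 2. Let $0\ne b'\le b$, and let $\theta<\nu$ be infinite. There is $Y\subseteq{\downarrow}b'$ of size θ such that each $c\le b$ either bounds $Y$ or lies above at most ρ members of $Y$.*

Put $\tau=2^{\rho+\theta}$, so that $\tau^\rho=\tau<\nu$. Call a flat *reducible* if it is the union of at most τ proper subflats and an exceptional set of size at most τ.

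Suppose all flats contained in ${\downarrow}b'$ are reducible, and fix such a decomposition of each. Since $\tau^\rho=\tau$, there is a family $\mathcal F$ of at most τ of these flats that contains ${\downarrow}b'$, contains the chosen subflats of each of its members, and is closed under intersections of at most ρ members.

As $|{\downarrow}b'|>\tau$, some $z\le b'$ avoids the exceptional sets of all members of $\mathcal F$. We can then build a strictly decreasing $\rho^+$-sequence of members of $\mathcal F$ containing $z$. Use the decompositions at successor steps and intersections at limits. This contradicts Claim 1.

So some flat $C\subseteq{\downarrow}b'$ is not reducible. Recursively choose distinct $y_\alpha\in C$, for $\alpha<\theta$, such that
$$y_\alpha\notin\operatorname{cl}S\quad\text{whenever }S\subseteq\{y_\beta:\beta<\alpha\},\ |S|\le\rho,\ \operatorname{cl}S\ne C.$$
This is possible because each step excludes at most τ proper subflats and at most τ further elements. Let $Y=\{y_\alpha:\alpha<\theta\}$.

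Suppose $c\le b$ does not bound $Y$ but lies above $\rho^+$ of its members. List the first $\rho^+$ of these in order. The closures of the proper initial segments of this list lie in $C\cap{\downarrow}c\ne C$. By construction they strictly increase, contradicting Claim 1. This proves Claim 2.

Now choose pairwise orthogonal nonzero $b_i\le b$, for $i<\sigma$. Choose $Y_i\subseteq{\downarrow}b_i$ of size $\nu_i$ as in Claim 2. Let $Y_i'$ be $Y_i$ with its greatest element removed, if it has one.

Let $f\in\prod_iY_i'$. By (1), for each $i$ there is a nonzero $z_i\perp f(i)$ lying below some member of $Y_i$. By (M1), some $c_f$ separates $\{f(i):i<\sigma\}$ from $\{z_i:i<\sigma\}\cup\{b^*\}$.

Then $c_f\le b$, and $c_f$ bounds no $Y_i$. So it lies above at most ρ members of each $Y_i$, one of which is $f(i)$. The fibres of $f\mapsto c_f$ thus have size at most $\rho^\sigma<\nu$. Its domain has size $2^\nu$, so $|M|\ge2^\nu$. ∎

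**Corollary 4.** The cardinal $\lambda=|M|$ belongs to $W_\kappa$.

*Proof.* By Lemma 1, $\lambda\ge2^{<\kappa}=\kappa^{<\kappa}$. Let ν be the least cardinal $\ge\kappa$ with $2^\nu\ge\lambda$. Then $\nu\le\lambda$. Since κ is regular, $\mu=\nu^{<\kappa}$ satisfies $\mu^{<\kappa}=\mu$. It suffices to show that $\mu\le\lambda$.

This is already known if $\nu=\kappa$. For $\nu>\kappa$ there are three cases.

- If ν is not a strong limit, take ρ with $\kappa\le\rho<\nu\le2^\rho$. Then $\mu\le2^\rho<\lambda$.
- If ν is a strong limit and $\operatorname{cf}\nu\ge\kappa$, then $\mu=\nu\le\lambda$.
- Otherwise Proposition 3 gives $\lambda\ge2^\nu\ge\mu$. ∎

## 5. The construction

Fix an infinite $\mu=\mu^{<\kappa}$, so that $\mu\ge\kappa$. Fix a nonempty closed $X\subseteq{}^\kappa\mu$. Put $\delta=\kappa^+$ if $\mu>\kappa$, and $\delta=\kappa$ otherwise.

### The initial poc set

Let $T=\{x|\gamma:x\in X,\ \gamma<\kappa\}$, so that $|T|\le\mu$. We work with subsets of $T\sqcup(\mu\times2)\sqcup\{\infty\}$.

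For $t\in T$, put $u_t=\{s\in T:s\supseteq t\}$. Let $N_0$ consist of $\emptyset$, the sets $u_t$ and $\{t\}$ for $t\in T$, and their complements.

For $\xi:\mu\to2$, put $g_\xi=\operatorname{graph}(\xi)\cup\{\infty\}$. Let $G$ consist of all $g_\xi$ and $g_\xi^*$. It has two properties.

**(G1)** Two members of $G$ are orthogonal only if they are complementary.

**(G2)** There is a family $\mathcal G$ of at most μ linked subsets of $G$ such that every small linked subset of $G$ lies in one of them.

Property (G1) is immediate. For (G2), take the sets
$$\{g_\xi:\xi|s\in V\}\cup\{g_\xi^*:\xi|s\notin V\},$$
where $s\subseteq\mu$ and $V\subseteq{}^s2$ are small. These suffice because fewer than κ distinct functions have distinct restrictions to some small $s$.

In a poc set containing $N_0$, say that $x\in X$ *decides* $a$ if some $u_{x|\gamma}$ lies below $a$ or below $a^*$. Call the poc set *tame* if every $x\in X$ decides every element. The poc set $M_0=N_0\cup G$ is tame by inspection.

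In a tame poc set,
$$p_x=\{a:u_{x|\gamma}\le a\text{ for some }\gamma<\kappa\}$$
is the unique point containing all $u_{x|\gamma}$. It contains $u_t$ exactly when $t\subseteq x$. It contains no $\{t\}$ and no $g_\xi$.

### The recursion

We construct increasing tame poc sets $M_\alpha=N_\alpha\cup G$, for $\alpha\le\delta$, with $|N_\alpha|\le\mu$. At limits take unions.

Given $M_\alpha$, put $Q=P(M_\alpha)$ and $Z=Q\setminus\{p_x:x\in X\}$. For $\gamma<\kappa$, let $F_\gamma$ be the set of points of $Q$ containing no $u_t$ with $t$ of length γ. Then
$$Z=\bigcup_{\gamma<\kappa}F_\gamma.\tag{3}$$
Indeed, no $p_x$ lies in any $F_\gamma$. Conversely, suppose $p$ contains a $u_t$ of every length. These $t$ are pairwise comparable, because $p$ is linked. Their union $x$ belongs to $X$, because $X$ is closed. Hence $p=p_x$.

*Claim. There is $J\subseteq Z$ with $|J|\le\mu$ such that every small linked subset of $M_\alpha$ lies in a member of $J$.*

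For each small linked $L_0\subseteq N_\alpha$ and each $G'\in\mathcal G$, form the linked set
$$L=L_0\cup\{g\in G':g\text{ meets every member of }L_0\}.$$
There are at most μ such sets, and every small linked subset of $M_\alpha$ lies in one. It suffices to extend each $L$ to a point in $Z$.

Extend $L$ to some point, and suppose this point is $p_x$. Then every member of $L\cap G$ has the form $g_\xi^*$, so it lies above all $u_t$. Since $L_0$ is small and κ is regular, some $u_{x|\gamma}$ is a lower bound of $L$. Any point containing the nonzero element $\{x|\gamma\}$ now contains $L$ and belongs to $Z$. This proves the claim.

Let $\Omega=(Q\times\{0\})\cup(Z\times\{1\})$. Identify $a\in M_\alpha$ with $\{(p,i)\in\Omega:a\in p\}$. Let $N_{\alpha+1}$ be the least field of subsets of Ω that is closed under small unions and contains:

- the members of $N_\alpha$;
- the singletons $\{(p,i)\}$, for $p\in J$ and $i\in\{0,1\}$;
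- the sets $F_\gamma\times\{1\}$, for $\gamma<\kappa$.

Its size is at most $\mu^{<\kappa}=\mu$.

The subsets of Ω decided by a given $x\in X$ form a field closed under small unions. This field contains $M_\alpha$. It also contains the new generators, by (3) and because $u_{x|\gamma}$ misses $F_\gamma\times\{0,1\}$. Thus $M_{\alpha+1}=N_{\alpha+1}\cup G$ is tame, and the recursion continues.

Put $N=N_\delta$ and $M=M_\delta$. For $S\subseteq{}^\mu2$, define
$$M^S=N\cup\{g_\xi,g_\xi^*:\xi\in S\},\qquad P_S=P(M^S).$$

**Lemma 5.** Every small linked subset of $M$ has a nonzero lower bound in $N$, and every $M^S$ is κ-rich. Hence, if $|S|=\lambda\ge\mu$, then $P_S$ is κ-Parovičenko of weight λ.

*Proof.* A small linked set lies in some $M_\alpha$ with $\alpha<\delta$, and hence in some $p\in J$ at that stage. The singletons $\{(p,0)\}$ and $\{(p,1)\}$ are orthogonal nonzero lower bounds for it in $N$. This proves the first assertion, (M2) and (M3).

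For (M1), let $A\perp B$ be small subsets of $M^S$. If there are $g\in A\cap G$ and $h\in B\cap G$, then $h=g^*$ by (G1), so $g$ separates $A$ from $B$.

Otherwise we may assume by symmetry that $A\cap G=\emptyset$. Choose $\alpha<\delta$ with $A\cup B\subseteq M_\alpha$. Then $A\subseteq N_\alpha$, and the union of $A$ in the field $N_{\alpha+1}$ separates $A$ from $B$. ∎

### Proof of Theorem C

Here $\delta=\kappa^+$. Take $S$ of size λ. In $P_S$, the sets $\hat u_{x|\gamma}$ form a neighbourhood base at $p_x$. So $p_x$ has character $\le\kappa$. Since $p_y\in\hat u_t$ exactly when $t\subseteq y$, the map $x\mapsto p_x$ is a topological embedding of $X$.

Suppose some other point $p$ has character $\le\kappa$. Then there is $L\subseteq p$ with $|L|\le\kappa$ such that $p$ is the only point of $P_S$ containing $L$. Choose $\alpha<\kappa^+$ with $L\subseteq M_\alpha$.

Extend $p$ to a point of $M$, and restrict that to a point $q$ of $M_\alpha$. Since $p$ and $q$ agree on $N_0$, we have $q\in Z$. So $q\in F_\gamma$ for some γ.

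Let $e=F_\gamma\times\{1\}\in N_{\alpha+1}$. The elements $(q,1)$ and $(q,0)$ of Ω show that both $L\cup\{e\}$ and $L\cup\{e^*\}$ are linked. Thus two different points of $P_S$ contain $L$, a contradiction. ∎

## 6. Counting

**Lemma 6.** If $\mu>\kappa$, then ${}^\kappa\mu$ has $2^\mu$ pairwise non-homeomorphic nonempty closed subsets.

*Proof.* Consider the class of spaces homeomorphic to closed subsets of ${}^\kappa\mu$. It is closed under topological sums of at most μ spaces: use the first coordinate to index the summands.

It is also closed under the following operation. Let $C(Y)$ consist of a sum of κ copies of $Y$ and an apex, whose basic neighbourhoods consist of the apex and all copies from some index onward. To embed $C(Y)$ as a closed set, send the apex to the zero sequence. Send $y$ in the γ-th copy to the sequence consisting of γ zeros, then $1$, then $y$.

Let $Y_0$ be a point. For $0<\alpha<\mu$, put
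$$Y_\alpha=C\Big(\mu\times\bigoplus_{\beta<\alpha}Y_\beta\Big),$$
with μ discrete. By induction, the apex of $Y_\alpha$ has Cantor–Bendixson rank α, and all other points have smaller rank. Also by induction, every neighbourhood of a point of rank $\beta+1$ in $Y_\alpha$ contains μ points of rank β.

In contrast, $C(Y_\alpha)$ has an apex of rank $\alpha+1$ and only κ points of rank α. For nonempty $E\subseteq\mu$, put $X_E=\bigoplus_{\alpha\in E}C(Y_\alpha)$. Then $\alpha\in E$ exactly when some point of $X_E$ of rank $\alpha+1$ has a neighbourhood containing at most κ points of rank α. So the topology of $X_E$ determines $E$. ∎

### Proof of Theorem B

If $\lambda\notin W_\kappa$, apply Corollary 4. If $\lambda=\kappa\in W_\kappa$, then $\kappa^{<\kappa}=\kappa$. Lemma 5 with $\mu=\kappa$ gives existence, and (K2) gives uniqueness.

Now let $\kappa<\lambda\in W_\kappa$. There are at most $2^\lambda$ isomorphism types of poc sets of size λ. It therefore suffices to find $2^\lambda$ pairwise non-homeomorphic spaces.

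Choose $\mu=\mu^{<\kappa}\le\lambda\le2^\mu$. We may assume $\mu>\kappa$: if $\mu=\kappa$, replace it by $\kappa^+$, since then $(\kappa^+)^{<\kappa}=\kappa^+$.

If $2^\lambda=2^\mu$, Theorem C and Lemma 6 give the required spaces.

Suppose $2^\lambda>2^\mu$. Carry out the construction with any fixed $X$. The set $I=\{\xi:g_\xi\notin N\}$ has size $2^\mu$, so it has $2^\lambda$ subsets $S$ of size λ. We show that each homeomorphism type occurs for at most $2^\mu$ of the corresponding spaces $P_S$.

Let $\mathbb B$ be the clopen algebra of $P(M)$, which has size $2^\mu$. Let $\mathbb B_S$ be its subalgebra generated by $\{\hat a:a\in M^S\}$. The restriction epimorphism $r:P(M)\to P_S$ identifies $\mathbb B_S$ with the clopen algebra of $P_S$.

*The subalgebra $\mathbb B_S$ determines $S\subseteq I$.* Suppose $\xi\in I$ and $\hat g_\xi=r^{-1}(U)$ with $U$ clopen. Since $r$ is surjective and preserves medians, $U$ is a halfspace. By duality $g_\xi\in M^S$, so $\xi\in S$.

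*Each isomorphism class contains at most $2^\mu$ of these subalgebras.* By Lemma 5, $\mathbb B_\emptyset$ is dense in $\mathbb B$, and it has size at most μ. Let $h:\mathbb B_S\to\mathbb B_{S'}$ be an isomorphism. For $a\in\mathbb B_S$, density gives
$$h(a)=\sup\{h(d):d\in\mathbb B_\emptyset,\ d\le a\}$$
in $\mathbb B_{S'}$. Since $\mathbb B_{S'}$ is dense in $\mathbb B$, this is also the supremum in $\mathbb B$. For fixed $S$, the range of $h$ is therefore determined by the map $h|\mathbb B_\emptyset:\mathbb B_\emptyset\to\mathbb B$. There are at most $(2^\mu)^\mu=2^\mu$ such maps.

The $2^\lambda$ spaces $P_S$ thus fall into homeomorphism classes of size at most $2^\mu<2^\lambda$. Hence there are $2^\lambda$ classes. ∎
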